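# Quantum error correction with the fewest planar layers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tremblay, Delfosse and Beverland showed that any CSS code with a degree-δ Tanner graph can be measured in constant depth using ⌈δ/2⌉ crossing-free layers of couplers. We determine the worst-case number of layers up to an additive constant. With no additional qubits, 1+⌈(δ+2)/4⌉ layers suffice for every code of distance at least δ, and some positive-rate codes require more than δ/4. More generally, L layers and M qubits suffice for a code of length n once (L−1)M exceeds about δn/2, and this is tight to leading order. Hypergraph product codes of any degree need only two layers, one of them nearest-neighbor, with no additional qubits and depth O(δ). The price of these savings is a larger depth, which remains independent of the code length.

---

Quantum low-density parity-check (LDPC) codes can protect many logical qubits at a constant cost in physical qubits. To do so they need couplers between distant qubits, and on a chip these couplers must be distributed over wiring layers so that they do not cross. Every extra layer complicates fabrication.

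The *connectivity graph* of a circuit joins the pairs of qubits on which it applies two-qubit gates. Following Ref. [1], the circuit has an *L-planar layout* if this graph is a union of L planar graphs. The layers can share any prescribed qubit positions [2]. A code has *degree* δ if its generators have weight at most δ and each qubit lies in at most δ of them. The main theorem of Ref. [1] measures any CSS code of degree δ in depth 2δ+2 on ⌈δ/2⌉ layers, using one ancilla per generator.

Later work lowered this count for particular codes. Weight-six bivariate bicycle codes fit in two layers [3], and related decompositions are known for other group-based codes [4, 5]. These results decompose the Tanner graph itself, so Euler's formula forces the number of layers to grow with the average degree. Morphing circuits [6] and routing [7, 8] remove some of the couplers. Closest to our general construction, Zhao, Yan and Ni [7] route through ancillas of the opposite type and remove up to half of the long-range couplers of bivariate bicycle codes. One can also spend qubits: an extra qubit on every Tanner edge gives two layers, and wire codes [9] reduce the degree to three. The known lower bounds [10–12] count the entanglement crossing cuts. They do not explain whether more than two layers are ever needed, since a two-layer graph can already be an expander. This leaves a basic question open.

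*For a given number of qubits, how many planar layers does constant-depth stabilizer measurement require?*

We answer it with two constructions and a converse. Throughout, an [[n,k,d]] code is given by r generators. Since redundant generators can be discarded, we assume r ≤ n in Theorem 1.

**Theorem 1.** Let Q be a CSS code with degree δ and distance d ≥ δ. Let 0 < ε ≤ 1, M ≥ n+r and L ≥ 2 satisfy

$$(L-1)M\ \ge\ (1+\varepsilon)\,\frac{(\delta+1)r}{2}.\tag{1}$$

Then the generators of Q can be measured in depth O(δ/ε⁴) on M qubits with an L-planar layout. In particular, n+r qubits and 1+⌈(δ+2)/4⌉ layers suffice, in depth O(δ⁵).

The last count is smaller than ⌈δ/2⌉ for every δ ≥ 9. The Supplemental Material extends it to non-CSS codes. For product codes the dependence on δ disappears entirely.

**Theorem 2.** Let Q be a hypergraph product code, or more generally a lifted product code, of degree δ, whose two base graphs each have at least δ vertices. Its generators can be measured in depth O(δ) with one ancilla per generator and a 2-planar layout. One layer is a subgraph of the nearest-neighbor square lattice, and the other has degree at most two.

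No such statement holds for all codes.

**Theorem 3.** Fix δ ≥ 8 and a finite set of one- and two-qubit operations. There exist γ > 0 and a family of CSS codes with degree δ, positive rate, d = Ω(√n) and r ≤ n with the following property. Every circuit of depth at most γ log n that measures the generators on M qubits with L ≥ 2 layers satisfies

$$(L-1)M\ >\ (\delta/2-2)\,n.\tag{2}$$

This holds even with arbitrary classical feedforward. In particular, L > δ/4 when M = n+r.

Thus Eq. (1) is tight to leading order in δ, and with n+r qubits Theorem 1 is within two layers of optimal. Table I summarizes the constructions. We prove the three theorems in turn.

| | Codes | Qubits | Layers | Depth |
|---|---|---|---|---|
| Ref. [1] | CSS | n+r | ⌈δ/2⌉ | 2δ+2 |
| Th. 1 | CSS, d ≥ δ | n+r | 1+⌈(1+ε)(δ+1)/4⌉ | O(δ/ε⁴) |
| Th. 1 | CSS, d ≥ δ | n+r | 1+⌈(δ+2)/4⌉ | O(δ⁵) |
| Th. 2 | product codes | n+r | 2 | O(δ) |
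| Prop. 4 | δ blocks of any CSS code | n+r per block | 2 | 8δ+2 |

*Table I. Layouts with one ancilla per generator.*

### *Quantum LDPC codes —*

The Tanner graph T has one vertex for each data qubit and one for each generator, and it joins each generator to its support. We give each vertex its own physical qubit, or *site*. Any remaining sites are spare. A time step consists of operations on disjoint sites, and a SWAP counts as one gate.

A circuit *measures the generators* if it implements the projective measurement onto the syndrome spaces. The syndrome bits may be computed classically from the raw outcomes, so we are free to change the generating set.

Two qubits in the support of a generator g are *linked* by a generator g′ if g and g′ anticommute on each of the two qubits. For a CSS code, this means that g′ has the opposite type and contains both. We call g *connected* if these links connect its support.

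**Lemma 1.** A stabilizer code with degree δ and distance d ≥ δ has a generating set of degree at most δ consisting of at most r connected generators. This set is CSS if the original one is.

*Proof.* Suppose the support of g splits into two nonempty parts with no link between them, and write g = g₁g₂ accordingly. For any generator g′, the qubits on which g and g′ anticommute are even in number and pairwise linked, so they all lie in one part. Hence g₁ and g₂ commute with every generator. Their weights are less than d, so both are stabilizers up to sign.

If g is a product of the other generators, delete it. Otherwise one of g₁, g₂ is independent of the other generators, and we substitute it for g with the appropriate sign. Either move preserves the stabilizer group, increases no degree and lowers the total weight. The process therefore ends, and at that point every generator is connected. ∎

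From now on the generators are connected and r is an upper bound on their number. Set

$$\beta=(\delta+1)r/2 .$$

A *route* for a Tanner edge is a path between its two endpoints in some other graph on the sites. Our first step discards about half of the Tanner edges while keeping all routes short. The use of ancillas of the opposite type as intermediaries comes from Ref. [7].

**Proposition 1.** Let Q be a CSS code with connected generators, and let s ≥ 1 be an integer. Then T has a subgraph F₀ with at most (1+2/s)β edges in which every Tanner edge has a route with at most 4s+2 vertices.

*Proof.* Let E_X, E_Z be the numbers of Tanner edges of each type, and let r_X, r_Z be the numbers of generators. We have (E_X+r_Z)+(E_Z+r_X) ≤ 2β, so by symmetry we may assume E_X+r_Z ≤ β. Keep all X edges.

Consider a Z generator z of weight w, with distances on its support measured in links. Choose a maximal set of qubits at pairwise distance greater than 2s, and call them *anchors*. If there are at least two anchors, the balls of radius s around them are disjoint and each contains more than s qubits. There are therefore at most 1+w/s anchors. Keep only the edges from z to its anchors.

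In total we keep at most β+δr/s ≤ (1+2/s)β edges. By maximality, each qubit of z is within 2s links of an anchor. Each link is a path of two kept edges through an X ancilla, so each route has at most 4s+1 edges. ∎

Two problems remain. Many routes may pass through the same site, and the edges of F₀ may be concentrated in part of the graph. We solve both by letting any site carry traffic for any other.

We use a theorem of Heath and Rosenberg [13]: a graph on linearly ordered vertices is planar if it has no two edges {a,a′} and {b,b′} with a < b < b′ < a′. Such a pair of edges is called *nested*.

**Proposition 2.** Let s ≥ 3 be an integer. Suppose a subgraph F₀ of T has at most (1+3/s)β edges and contains a route with at most λ vertices for every Tanner edge. Let M ≥ n+r and (L−1)M ≥ (1+7/s)β. Then some union of L planar graphs on M sites contains routes for all Tanner edges, such that each route has O(λ) vertices and each site lies on O(sλδ) routes.

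*Proof.* In the two steps below, we drop loops and repeated edges, and we shorten walks to paths.

*Relays.* Let c = sλδ. Each vertex v of T has a current *relay* ρ(v), initially v itself. Start from the graph F₀ and process the routes one at a time. Replace the route v₀,…,v_t by

$$v_0,\ \rho(v_0),\ \rho(v_1),\ \dots,\ \rho(v_t),\ v_t .$$

After each route, consider in turn every v whose current relay has now served c routes on behalf of v. Reassign ρ(v) to a site that has not been used in any earlier reassignment. Join this site to v, and to ρ(u) for every neighbor u of v in F₀.

At all times, ρ(v) is equal or adjacent to v, and it is equal or adjacent to ρ(u) for each such u. The new routes are therefore valid. There are at most δr routes, so there are at most λδr/c = r/s reassignments, and we do not run out of sites. Each reassignment adds at most δ+1 edges. The resulting graph F₁ thus has at most (1+5/s)β edges.

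Each route now has at most λ+1 edges. A site lies on at most δ routes as an endpoint, at most c as its own relay, and at most c as the relay of another vertex. It thus lies on at most κ = 2c+δ routes.

*Hosts.* Number the sites 1,…,M. Call the smaller endpoint of an edge of F₁ its *owner*, and list the edges in nondecreasing order of owner. The *traffic* of an edge is the number of routes that use it. Each edge has traffic at most κ, and the total traffic is at most (λ+1)δr.

Scan the list and cut it into batches. Close the current batch as soon as it holds L−1 edges or its traffic reaches τ = s(λ+1)δ. Since r ≤ M/2 and s ≥ 3, the number of closed batches is at most

$$\frac{(1+5/s)\beta}{L-1}+\frac rs\ \le\ \frac{s+5}{s+7}\,M+\frac{M}{2s}\ <\ M .$$

Including a possible unfinished batch, there are at most M batches. Let site i *host* the i-th batch. If an edge {u,v} with owner u lies in batch i, replace it by a *feeder* {u,i} and a *spoke* {i,v}.

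Put all feeders in layer 1. Both u and i are nondecreasing along the list, and hence so are min(u,i) and max(u,i). No two feeders are nested, so this layer is planar.

Put the spokes of each host in distinct layers among 2,…,L. In any one of these layers, each edge is assigned to one of its endpoints, and no vertex receives two edges. Each connected component then has at most one cycle, so the layer is planar.

Route lengths at most double. Hosting adds at most τ+κ routes to a site, for a total of O(sλδ). ∎

To apply a CNOT *along a route*, swap the control along the path until it is next to the target, apply the CNOT, and undo the swaps. This restores every intermediate site, whatever its state. Relays and hosts may therefore hold data.

> **Algorithm 1: Routed coloration circuit**
>
> **Input:** Routes for all Tanner edges, colored so that routes of the same color share no site.
>
> **Output:** The outcomes of all generators.
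>
> 1. Prepare the X ancillas in |+⟩ and the Z ancillas in |0⟩.
> 2. For each color, apply the ancilla-to-data CNOTs along all X routes of that color.
> 3. For each color, apply the data-to-ancilla CNOTs along all Z routes of that color.
> 4. Measure each ancilla in the basis in which it was prepared.

*Proof of Th. 1.* Apply Lemma 1 and Propositions 1 and 2 with s = ⌈7/ε⌉ and λ = 4s+2. Each route meets O(sλ²δ) others, so greedy coloring uses O(sλ²δ) colors. Each color takes depth O(λ), and the total depth is O(sλ³δ) = O(δ/ε⁴).

The CNOTs within step 2 commute, as do those within step 3. The circuit is therefore equivalent to measuring all X generators and then all Z generators. For the final claim, take ε = 1/(δ+1) and use n+r ≥ 2r. ∎

### *Hypergraph product codes —*

We treat hypergraph product (HGP) codes [14] and lifted products [15] together. Let Γ be a finite group. For i = 1,2, let G_i be a bipartite *base graph* with vertex set V_i = B_i ∪ C_i and edges labeled by elements of Γ. Parallel edges must have distinct labels. The Tanner graph has the N vertices (u,g,v) ∈ V₁×Γ×V₂ and two kinds of edges.

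- An edge of G₁ from u ∈ B₁ to u′ ∈ C₁ with label a gives the *horizontal* edges from (u,g,v) to (u′,ag,v).
- An edge of G₂ from v ∈ B₂ to v′ ∈ C₂ with label b gives the *vertical* edges from (u,g,v) to (u,gb,v′).

The X generators are B₁×Γ×C₂, the Z generators are C₁×Γ×B₂, and all other vertices are data qubits. HGP codes are the case of trivial Γ.

A *row* is a set of vertices with fixed v, and a *column* is a set with fixed u. Every row carries the same horizontal graph, and every horizontal CNOT points from its B₁ end to its C₁ end. Likewise, every column carries the same vertical graph, and every vertical CNOT points from its C₂ end to its B₂ end.

Different rows can therefore share one set of couplers. Moving whole rows and columns is familiar from architectures with mobile qubits [16], as is the use of cyclic shifts [17, 18]. Here the motion is confined to short intervals, where it can be done in constant depth by fixed nearest-neighbor couplers.

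Let Δ bound the degrees of both base graphs, and fix an integer ℓ with Δ ≤ ℓ ≤ min(|V₁|,|V₂|). Order V₁ and V₂ and cut each into intervals of at least ℓ and at most h elements. We can always take h = 2ℓ−1, and we can take h = ℓ+1 if both sets have at least ℓ² elements. The horizontal and vertical graphs are bipartite, so each has a proper edge coloring with Δ colors. The layout is as follows.

- **Layer 1.** For each g, the sites V₁×{g}×V₂ form a rectangular grid with nearest-neighbor couplers. These grids lie side by side.
- **Layer 2.** The j-th row of each interval receives the horizontal edges of color j, for j ≤ Δ. The j-th column of each interval receives the vertical edges of color j.

> **Algorithm 2: Horizontal sweep**
>
> **Input:** The layout above.
>
> **Output:** Every horizontal CNOT applied once.
>
> In parallel on all intervals of rows, repeat the following as many times as the interval has rows.
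>
> 1. Apply a CNOT on each horizontal coupler of layer 2.
> 2. Swap rows (1,2), (3,4), … of the interval.
> 3. Swap rows (2,3), (4,5), … of the interval.

The vertical sweep is defined in the same way on columns. We alternate the two sweeps and stagger the X and Z measurements, as in Refs. [16, 19]. In round t, the X ancillas are prepared before the t-th horizontal sweep and measured after the t-th vertical sweep. The Z ancillas are prepared before the t-th vertical sweep and measured after the next horizontal sweep. The first horizontal sweep omits the Z gates, and the last one omits the X gates.

**Proposition 3.** This layout is 2-planar, and its second layer has degree at most two and at most ΔN/ℓ couplers. The circuit measures all generators in each round. A single round has depth at most 9h+2, and repeated rounds can start every 6h+4 steps.

*Proof.* Each site has at most one horizontal and one vertical coupler in layer 2. This layer is thus a disjoint union of paths and cycles, which is planar. Each of the at most |V₂|/ℓ intervals of rows carries one copy of the horizontal graph, with at most Δ|V₁||Γ|/2 edges. Adding the corresponding count for columns gives ΔN/ℓ.

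Steps 2 and 3 together permute the rows of an interval in a single cycle,

$$1\to3\to5\to\cdots\to6\to4\to2\to1 .$$

During a sweep, the content of each row therefore visits each position once and returns home. It receives each color exactly once. Horizontal CNOTs commute with one another, so the sweep applies the required gates in depth at most 3h. The same holds for vertical sweeps.

Consider the order of the gates on a data qubit in round t. A qubit in C₁×Γ×C₂ receives its X gates in the t-th horizontal sweep and its Z gates in the t-th vertical sweep. A qubit in B₁×Γ×B₂ receives its X gates in the t-th vertical sweep and its Z gates in the next horizontal sweep. In both cases the X gates of round t precede the Z gates of round t, which precede the X gates of round t+1. Reordering commuting gates thus yields the circuit that measures the X and Z generators alternately.

A single round consists of three sweeps, one preparation step and one measurement step. One period of the repeated circuit consists of two sweeps, each followed by a measurement step and a preparation step. ∎

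*Proof of Th. 2.* Take ℓ to be the larger of the two maximum degrees of the base graphs. Then ℓ ≤ δ, and Proposition 3 applies with Δ = ℓ. ∎

For large base graphs that both have degree δ/2, the period is at most 3δ+10. For example, the 49-qubits-per-logical-qubit HGP family of Ref. [1] runs on two layers instead of four, with the same qubits. Its period grows from 10 steps to at most 34.

Larger values of ℓ make the long-range couplers an arbitrarily small fraction of all couplers. This is a quantitative circuit analogue of the fact that products have cost one in the theory of bounded-distance rewiring [20].

The same cyclic motion applies to other symmetric codes.

**Proposition 4.** Suppose the Tanner graph of a degree-δ CSS code has a type-preserving automorphism σ whose cycles all have length ℓ ≥ δ. Then the generators can be measured in depth 8ℓ+2 with one ancilla per generator and two layers. In particular, δ blocks of any degree-δ CSS code can be measured in this way in depth 8δ+2.

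*Proof.* In layer 1, place each vertex orbit on a path. Order it so that steps 2 and 3 of Algorithm 2, applied to this path, implement σ.

Each edge orbit has ℓ edges, and each vertex orbit meets at most δ edge orbits. For layer 2, greedily choose one edge from each edge orbit so that no site receives more than two edges. At each of its two ends, an edge orbit encounters at most (δ−1)/2 sites that already have two edges. Each such site excludes one candidate. Fewer than ℓ candidates are excluded, so a choice always exists.

Layer 2 is bipartite with degree at most two, so it is planar and its gates take two steps. Alternate its X gates with σ a total of ℓ times. This applies each X gate once and returns all qubits home in depth 4ℓ. Then do the same for Z.

For δ blocks of a code, take σ to be the cyclic permutation of the blocks. ∎

### *Lower bounds —*

We now allow intermediate measurements and arbitrary feedforward, with all ancillas starting in |0⟩. A *branch* of a circuit is obtained by fixing all outcomes, including those hidden in resets and in a final measurement of every ancilla. If the circuit measures the generators, every nonzero branch acts on the data as a multiple of a syndrome projector. One such branch therefore determines the stabilizer group up to signs.

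Theorem 3 follows because there are too many codes and too few branches. Counting has been used similarly for the geometric thickness of graphs [21].

*Proof of Th. 3.* Let Q₀ have length n₀ and be the HGP code of a good classical code with bit degree at most three and check weight at most four, whose checks are independent. It has degree at most 8, positive rate, distance Ω(√n₀) and at most n₀ generators [14].

Add two sets A and A′ of (δ−1)n₀ qubits each, so that n = (2δ−1)n₀. Split each set into δ−1 parts of size n₀. Choose a perfect matching between every part of A and every part of A′, and write ∼ for adjacency in the resulting graph. Add the generators

$$X_a\prod_{b\sim a}X_b\quad(a\in A),\qquad Z_b\prod_{a\sim b}Z_a\quad(b\in A').$$

The generators indexed by a and b overlap in {a,b} if a ∼ b, and are disjoint otherwise. They therefore commute. They are independent and fix a unique state of the added qubits. The resulting code has degree δ and r ≤ n, with the same k and d as Q₀.

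The stabilizer group determines the matchings. Indeed, the generator indexed by a is the only X stabilizer supported on the added qubits whose support meets A exactly in a. The logarithm of the number of distinct groups is thus

$$(\delta-1)^2\log n_0!\ \ge\ \left(\frac\delta2-\frac34\right)n\log n-O(n).\tag{3}$$

Now count the branches of circuits of depth at most D that violate Eq. (2). Such circuits have LM = O(n). There are at most c₀^M unlabeled planar graphs on M vertices, for an absolute constant c₀ [22]. We may number the sites so that the first layer is a fixed representative of its isomorphism class. The number of choices for the layers and for the positions of the n data qubits is then at most

$$c_0^{LM}\,(M!)^{L-1}\,M^n .$$

Given these choices, one time step of a branch is described by a subset of the at most 3LM couplers and O(1) bits per site. This description specifies the operations and their outcomes, so it accounts for feedforward. Summing over L and M, the logarithm of the number of branches is at most

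$$\big((L-1)M+n\big)\log n+O(nD)\ \le\ \left(\frac\delta2-1\right)n\log n+O(nD).\tag{4}$$

For D ≤ γ log n, with γ small and n large, the bound (4) is smaller than the bound (3). Some code in our collection is therefore measured by none of these circuits. Choosing one such code for each large n₀ gives the family. Finally, M ≤ 2n in Eq. (2) gives L > δ/4. ∎

These hard codes are direct sums of a code and a stabilizer state. They limit what a theorem about all codes can achieve, while Theorem 2 shows that particular families can do much better.

The distance assumption in Theorem 1 cannot be dropped. If we keep only the added qubits and their Z generators, the same count forces L ≥ δ/3 when M = n+r.

The next bound shows that the two layers of Theorem 2 cannot be reduced to one. Its proof, given in the Supplemental Material, adapts the entanglement argument of Baspin, Fawzi and Shayeghi [11]. See also Ref. [12].

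**Proposition 5.** Suppose a depth-D circuit on M qubits measures the generators of an [[n,k,d]] code with d ≥ 2. If its connectivity graph is a planar graph together with m additional edges, then

$$k\ \le\ 4D\left(m+O(M/\sqrt d)\right).$$

For positive rate and M = O(n), a single layer therefore requires D = Ω(√d). Moreover, whenever D = o(√d), we must have Dm = Ω(n). Proposition 3 achieves Dm = O(ΔN). For positive-rate product codes of fixed degree, its trade-off between depth and long-range couplers is thus optimal up to a constant in this range.

### *Outlook and hardware costs —*

In the worst case, constant-depth stabilizer measurement requires (L−1)M ≈ δn/2. Product structure, cyclic symmetry or the use of several blocks each reduce the requirement to two layers at no cost in qubits.

Our circuits are Clifford circuits of bounded depth, so LDPC families with polynomially growing distance retain a positive threshold, as explained in the Supplemental Material. We have not simulated them and do not claim to improve the 0.28% threshold reported in Ref. [1]. The additional SWAP gates are likely to lower it. The constants in Theorem 1 are large, which makes the product-code circuit the natural candidate for numerical study.

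As in Ref. [1], we have counted layers without restricting the length or shape of the long-range wires. It remains open whether the depth in Theorem 1 can be made O(δ) while the number of layers stays at δ/4+O(1).

## Supplemental Material

### Non-CSS codes

We show that Theorem 1 holds for every stabilizer code with d ≥ δ, with depth f(ε)δ³ for some function f. Lemma 1 and Proposition 2 did not use the CSS property, so the main task is to replace Proposition 1.

Let s = ⌈7/ε⌉, and give each generator an independent uniform *level* in {1,…,s}. For a generator g of weight w, fix a spanning tree of links on its support, and fix one linking generator for each tree edge. Retain a tree edge if its linking generator has a strictly lower level than g. This happens with probability (1−1/s)/2. The expected number of components of the retained forest is therefore

$$1+(w-1)\frac{1+1/s}{2}\ \le\ \frac{w+1}{2}+\frac{w}{2s}.$$

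Choose anchors in each component as in Proposition 1. Their number exceeds the number of components by at most w/s. Let F₀ consist of the edges from all generators to their anchors. Its expected size is at most β+3δr/(2s) ≤ (1+3/s)β, and we fix levels that attain this bound.

Let λ_j be the largest number of edges needed in a route for a generator of level at most j. At level one every qubit is an anchor, so λ₁ ≤ 1. At a higher level, a qubit is at most 2s retained links from an anchor, and each link is realized by two routes of lower level. Hence λ_{j+1} ≤ 1+4sλ_j. All routes thus have at most λ = (4s+1)^s vertices, and Proposition 2 applies.

Color the generators with at most δ² colors so that generators of the same color have disjoint supports. Measure the color classes one after another, using ancillas in |+⟩ and controlled Pauli gates applied along the routes. As in the proof of Theorem 1, each class takes depth O(sλ³δ). ∎

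### Planar graphs with few additional couplers

*Proof of Proposition 5.* Every planar graph on M vertices has a set S of O(M/√t) vertices whose removal leaves components with at most t vertices [23]. Apply this to the planar part of the connectivity graph with t = d−1. Partition the sites into *regions*, namely these components and the individual vertices of S.

Run the circuit on a product state and follow a nonzero branch. A two-qubit operation between different regions either touches S or uses an additional edge. There are therefore at most D(|S|+m) such operations. Each multiplies the Schmidt rank of two regions by at most four, and no other operation increases these ranks. The final entanglement entropies of the regions thus sum to at most 4D(|S|+m).

At the end of the branch, the ancillas are in a product state and the data lie in one syndrome space. Each region contains fewer than d data qubits. Their reduced state is therefore the same as in the maximally mixed state on that syndrome space, which has entropy k. By subadditivity, the entropies of the regions sum to at least k. ∎

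### Propagation of faults

Fix the parameters δ, ε and ℓ. Suppose that faults are Pauli errors and that any j specified circuit locations are all faulty with probability at most p^j.

Propagate each fault to the end of the rounds in progress. It becomes a data error between rounds together with some flipped outcomes. Since rounds have bounded depth, there is a constant a, independent of n, such that each fault causes at most a of these effective errors and each effective error can be caused by at most a locations.

For j specified effective errors to occur, at least j/a faults must lie among at most aj locations. This has probability at most (2^a p^{1/a})^j. The effective noise on the data and on the measured generators is therefore local stochastic, with a rate that tends to zero with p. For this noise model, Gottesman [24] proves a positive threshold for every LDPC family whose distance grows as a power of n, using repeated syndrome measurement and minimum-weight decoding.
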